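\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\DCI}{DCI}
\DeclareMathOperator{\CI}{CI}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\title{A short proof of the Cayley isomorphism property for $C_4\times C_p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a $\DCI$-group if isomorphic Cayley digraphs over it are always isomorphic by a group automorphism. Using Schur rings, Ryabov showed that for a prime $p$ the group $C_4\times C_p^2$ has this property exactly when $p$ is odd. We give a short self-contained proof, based on Sylow's theorem and on counting walks modulo a prime. The method also applies to $C_4\times C_p^r$ with $r\leq 5$.
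\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite abelian group $G$, written additively, the \emph{Cayley digraph} $\cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,g+s)$ with $g\in G$ and $s\in S$ as arcs. Any $\alpha\in\aut(G)$ maps $\cay(G,S)$ isomorphically onto $\cay(G,\alpha(S))$. One calls $G$ a \emph{$\DCI$-group} if, conversely, $\cay(G,S)\cong\cay(G,T)$ always implies that $T=\alpha(S)$ for some $\alpha\in\aut(G)$. Over such a group, testing Cayley digraphs for isomorphism amounts to a search through $\aut(G)$.

The subject began with a question of \'Ad\'am~\cite{Adam} on cyclic groups, and the cyclic $\DCI$-groups were determined by Muzychuk~\cite{M1,M2}. In an abelian $\DCI$-group each Sylow subgroup is elementary abelian or cyclic of order~$4$. Kov\'acs and Muzychuk~\cite{KM} conjectured that the $\DCI$-property passes to direct products of groups of coprime orders; see~\cite{Pal} for the present state of the classification. The first noncyclic abelian $\DCI$-groups with an element of order~$4$ were found by Ryabov~\cite{Ry}, and our aim is to give a simple proof of his result.

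\begin{theo}\label{main}
For a prime $p$, the group $C_4\times C_p^2$ has the $\DCI$-property exactly when $p$ is odd.
\end{theo}

The proof in~\cite{Ry} is a case analysis of Schur rings over $C_4\times C_p^2$. It depends on the structure theory of Schur rings over cyclic groups, on a criterion for generalized wreath products, and on the $\CI$-property of the proper sections. Later work with Schur rings~\cite{KMPRS} covers $C_p^2\times C_q^2$ and $C_p^2\times C_n$ with $n$ square-free and prime to $p$, which leaves out $n=4$. Wu, Qin, Yu, and Gao~\cite{WQYG} recently reduced the isomorphism problem over abelian groups of cube-free order to the Sylow subgroups, but under the hypothesis that the two regular groups involved preserve a complete chain of block systems.

Our proof needs neither Schur rings nor block systems on $G$, and it treats all odd primes alike. It looks at an isomorphism only on the Sylow subgroup $H\cong C_p^2$. The main step is Proposition~\ref{rigid}: if an isomorphism acts on $H$ as a group automorphism, then, whatever it does elsewhere, the two connection sets are conjugate under $\aut(G)$. Sylow's theorem provides an isomorphism preserving $H$, and a second use of the same proposition lets us make it linear on $H$.

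The auxiliary lemmas are classical in substance, and we include their proofs. Lemma~\ref{mult} is a form of Schur's theorem on multipliers~\cite[Theorem~23.9]{Wi}. Moving two translation groups into one Sylow subgroup is an idea going back to Babai~\cite{Ba}. Lemma~\ref{plane} follows the usual treatment of $C_p^2$; see~\cite{AlN,God}. The closest relative of Proposition~\ref{rigid} known to us is~\cite[Lemma~3.1]{WQYG}. That lemma also applies Schur's argument to the slices of a connection set, but it requires the isomorphism to permute all cosets of $H$, and to do so affinely.

With little extra work the method goes further. Following~\cite{HM}, call $H$ a \emph{$\CI^{(2)}$-group} if, whenever $D$ is an intersection of automorphism groups of Cayley digraphs over $H$, all regular subgroups of $D$ isomorphic to $H$ are conjugate in $D$.

\begin{theo}\label{ext}
Let $p$ be an odd prime. If $C_p^r$ is a $\CI^{(2)}$-group, then $C_4\times C_p^r$ is a $\DCI$-group. In particular, $C_4\times C_p^r$ is a $\DCI$-group for all $r\leq 5$.
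\end{theo}

Section~2 collects the facts on translations and multipliers, and Section~3 contains the main step. Section~4 deals with $p$-groups of degree $p^2$. The proof of Theorem~\ref{main} is completed in Section~5. Section~6, on which nothing else depends, proves Theorem~\ref{ext}.

\medskip

\noindent{\bf Notation.}

Maps are composed from right to left.

Throughout, $p$ is a prime, $H=\Z_p^r$ with $r\geq 1$, and $G=H\times\Z_4$. We identify $H$ with $H\times\{0\}$. Except in the first paragraph of Section~5, $p$ is odd.

For $S\subseteq G$, $k\in\Z_4$, and $m\in\Z$, we put $S_k=\{u\in H:(u,k)\in S\}$ and $mS=\{ms:s\in S\}$.

The translation $g\mapsto g+a$ is written $t_a$. The translations by elements of $H$ form a group $\widehat H\leq\sym(G)$, and their restrictions to $H$ form a regular group $R\leq\sym(H)$.

\section{Translations and multipliers}

\begin{lemm}\label{norm}
Let $g\in\sym(H)$. If $g$ centralizes $R$, then $g\in R$. If $g$ normalizes $R$ and $g(0)=0$, then $g\in\aut(H)$.
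\end{lemm}

\begin{proof}
In the first case $g(u)=gt_u(0)=t_ug(0)=u+g(0)$. In the second case the translation $gt_ug^{-1}$ sends $0$ to $g(u)$, so $gt_u=t_{g(u)}g$. This says that $g$ is additive.
\end{proof}

\begin{lemm}\label{mult}
An isomorphism $f$ from $\cay(G,S)$ to $\cay(G,T)$ is also an isomorphism from $\cay(G,mS)$ to $\cay(G,mT)$ for every positive integer $m$ coprime to $|G|$.
\end{lemm}

\begin{proof}
Factoring $m$, we may assume that it is prime. The walks of length $m$ from $g$ to $g'$ in $\cay(G,S)$ correspond to the tuples in $S^m$ with sum $g'-g$. Cyclic shifts split the nonconstant tuples into classes of size $m$. There is one constant tuple if $g'-g\in mS$, and none otherwise. So $(g,g')$ is an arc of $\cay(G,mS)$ exactly when the number of these walks is not divisible by $m$. The same holds for $T$, and $f$ preserves numbers of walks.
\end{proof}

\begin{lemm}\label{sylow}
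If $\cay(G,S)\cong\cay(G,T)$, then there is an isomorphism $f$ from $\cay(G,S)$ to $\cay(G,T)$ such that $f(0)=0$, $f(H)=H$, and $P=\langle\widehat H,f\widehat Hf^{-1}\rangle$ is a $p$-subgroup of $\aut(\cay(G,T))$.
\end{lemm}

\begin{proof}
For any isomorphism $f$, both $\widehat H$ and $f\widehat Hf^{-1}$ are $p$-subgroups of $\aut(\cay(G,T))$. By Sylow's theorem, after composing $f$ with an automorphism of $\cay(G,T)$ we may assume that they generate a $p$-group $P$. The orbit sizes of $P$ are powers of $p$, and their sum $4|H|$ is not divisible by $p|H|$. Hence some orbit has at most $|H|$ points. Let $b=f(a)$ be one of them. This orbit contains both $b+H$ and $f(a+H)$, so $f(a+H)=b+H$. Now replace $f$ by $t_b^{-1}ft_a$. The new isomorphism fixes $0$ and preserves $H$, and $P$ is replaced by its conjugate $t_b^{-1}Pt_b$.
\end{proof}

\section{Isomorphisms that are linear on $H$}

\begin{prop}\label{rigid}
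Let $f$ be an isomorphism from $\cay(G,S)$ to $\cay(G,T)$ that agrees on $H$ with some $\alpha\in\aut(H)$. Then for some $\varepsilon\in\{1,-1\}$ the automorphism $(u,k)\mapsto(\alpha(u),\varepsilon k)$ of $G$ maps $S$ onto $T$.
\end{prop}

\begin{proof}
Put $\alpha'(u,k)=(\alpha(u),k)$. Replacing $S$ by $\alpha'(S)$ and $f$ by $f(\alpha')^{-1}$, we may assume that $f$ fixes $H$ pointwise. We first show that
\begin{equation}\label{slices}
f(u,k)=(v,l)\quad\Longrightarrow\quad S_k=T_l\ \text{ and }\ S_{-k}=T_{-l}.
\end{equation}
Given $\delta,\eta\in\{1,-1\}$, choose $m>0$ with $m\equiv\eta\pmod p$ and $m\equiv\delta\pmod 4$. The in-neighbours of $(u,k)$ in $\cay(G,mS)$ that lie in $H$ form the set $u-\eta S_{\delta k}$. Those of $(v,l)$ in $\cay(G,mT)$ form the set $v-\eta T_{\delta l}$. By Lemma~\ref{mult}, $f$ maps the first set onto the second, so the two sets are equal. Taking both values of $\eta$, we get
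$$S_{\delta k}+(v-u)=T_{\delta l}=S_{\delta k}-(v-u).$$
Thus $S_{\delta k}$ is invariant under translation by $2(v-u)$. As $p$ is odd, it is invariant under translation by $v-u$, and \eqref{slices} follows.

It remains to find $\varepsilon$ with $S_j=T_{\varepsilon j}$ for all $j\in\Z_4$. Since $f(0)=0$, we have $S_0=T_0$ by~\eqref{slices}. The $2|H|$ vertices $(u,k)$ with $k$ odd are mapped outside $H$, and their images cannot all lie in $H\times\{2\}$. So $f(u,k)=(v,\varepsilon k)$ for some $u,v\in H$, some odd $k$, and some sign $\varepsilon$. By~\eqref{slices},
$$S_1=T_{\varepsilon}\quad\text{and}\quad S_{-1}=T_{-\varepsilon}.$$
If $f$ maps some vertex of $H\times\{2\}$ into $H\times\{2\}$, then $S_2=T_2$ by~\eqref{slices}. Otherwise both $f$ and $f^{-1}$ map $H\times\{2\}$ into $H\times\{1,-1\}$. Then \eqref{slices} gives $S_2=T_{\varepsilon}$ and $T_2=S_1$, so again $S_2=T_2$.
\end{proof}

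\section{$p$-groups of degree $p^2$}

In this section $H=\Z_p^2$.

\begin{lemm}\label{plane}
Let $\varphi\in\sym(H)\setminus\aut(H)$ fix $0$, and suppose that $Q=\langle R,\varphi R\varphi^{-1}\rangle$ is a $p$-group. Then, in the coordinates given by a suitable basis of $H$, the following hold:

$(1)$ $Q$ contains a map $(x,y)\mapsto(x,y+cx)$ with $c\neq 0$;

$(2)$ $\theta^{-1}\varphi\in\aut(H)$ for some map $\theta(x,y)=(x,y+F(x))$, where $F:\Z_p\to\Z_p$.
\end{lemm}

\begin{proof}
Let $z\neq 1$ be a central element of $Q$. Lemma~\ref{norm}, applied to $z$ and to $\varphi^{-1}z\varphi$, shows that $z\in R\cap\varphi R\varphi^{-1}$. Choose the basis so that $z(x,y)=(x,y+1)$. The group $Q$ permutes the $p$ orbits of $z$, which are indexed by $x$. On them it induces a $p$-subgroup of $\sym(\Z_p)$ containing $x\mapsto x+1$, and this can only be the group of translations. Since $z$ is central, each element of $Q$ therefore has the form
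\begin{equation}\label{form}
(x,y)\mapsto(x+a,\,y+b(x)),\qquad a\in\Z_p,\quad b:\Z_p\to\Z_p.
\end{equation}

By Lemma~\ref{norm}, $\varphi$ does not normalize $R$. So $R$ is a proper subgroup of the $p$-group $Q$, and hence is normalized by some $g\in Q\setminus R$. Multiplying $g$ by a translation, we may assume that $g(0)=0$. Then $g$ is a nonidentity linear map of the form~\eqref{form}, which proves~(1).

Put $e_1=\varphi^{-1}(1,0)$ and $e_2=\varphi^{-1}(0,1)$. The elements $\varphi t_{e_2}\varphi^{-1}$ and $z$ of the regular group $\varphi R\varphi^{-1}$ agree at $0$, so they are equal. The element $h=\varphi t_{e_1}\varphi^{-1}$ sends $0$ to $(1,0)$, so it has the form~\eqref{form} with $a=1$. Hence $h^x(0)=(x,F(x))$ for some function $F$, and
$$\varphi(xe_1+ye_2)=z^yh^x(0)=(x,y+F(x)).$$
Define $\theta$ by this $F$. Then the permutation $\varphi^{-1}\theta$ is the linear map $(x,y)\mapsto xe_1+ye_2$, which proves~(2).
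\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $H=\Z_p^2$. If $p=2$, take $S=\{(0,2)\}$ and $T=\{(u,0)\}$ with $u\neq 0$. Each of the two Cayley digraphs is a disjoint union of eight directed $2$-cycles. However, $S\subseteq 2G$ and $T\not\subseteq 2G$, so no automorphism of $G$ maps $S$ to $T$. Thus $G$ is not a $\DCI$-group.

Now let $p$ be odd and $\cay(G,S)\cong\cay(G,T)$. By Proposition~\ref{rigid}, it is enough to find an isomorphism whose restriction to $H$ belongs to $\aut(H)$. Take $f$ and $P$ from Lemma~\ref{sylow}, and let $\varphi$ be the restriction of $f$ to $H$. We may assume that $\varphi\notin\aut(H)$. The group $P$ preserves $H$ and induces on it the $p$-group $\langle R,\varphi R\varphi^{-1}\rangle$, so Lemma~\ref{plane} applies. Write the elements of $G$ as triples $(x,y,k)$, using the basis from that lemma.

By Lemma~\ref{plane}(1), some automorphism of $\cay(G,T)$ acts on $H$ as $(x,y)\mapsto(x,y+cx)$ with $c\neq 0$. Apply Proposition~\ref{rigid} to this automorphism. It shows that $T$ is invariant under $(x,y,k)\mapsto(x,y+cx,\varepsilon k)$ for some sign $\varepsilon$, and hence under the square of this map,
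$$(x,y,k)\mapsto(x,y+2cx,k).$$
If $x\neq 0$, then $2cx$ generates $\Z_p$. Consequently,
\begin{equation}\label{lines}
\text{for $x\neq 0$, whether $(x,y,k)$ lies in $T$ does not depend on $y$.}
\end{equation}

Take $F$ and $\theta$ from Lemma~\ref{plane}(2), and put $\Theta(x,y,k)=(x,y+F(x),k)$. If two vertices have the same first coordinate, then $\Theta$ preserves their difference. If they do not, then $\Theta$ can change only the second coordinate of their difference. By~\eqref{lines}, $\Theta$ is an automorphism of $\cay(G,T)$. Therefore $\Theta^{-1}f$ is an isomorphism from $\cay(G,S)$ to $\cay(G,T)$, and its restriction to $H$ is $\theta^{-1}\varphi\in\aut(H)$. \qed

\section{Proof of Theorem~\ref{ext}}

Let $H=\Z_p^r$ be a $\CI^{(2)}$-group and $\cay(G,S)\cong\cay(G,T)$. Take $f$ and $P$ from Lemma~\ref{sylow}. Let $\varphi$ and $Q=\langle R,\varphi R\varphi^{-1}\rangle$ be their restrictions to $H$, and put
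$$D=\bigcap_{k\in\Z_4}\aut(\cay(H,T_k)).$$
Each $d\in D$ extends to the automorphism $(u,k)\mapsto(d(u),k)$ of $\cay(G,T)$. If $g\in\sym(H)$ and $gRg^{-1}\leq D$, then by hypothesis $dg$ normalizes $R$ for some $d\in D$. Adjusting $d$ by a translation and using Lemma~\ref{norm}, we see that
\begin{equation}\label{ci}
gRg^{-1}\leq D\quad\Longrightarrow\quad dg\in\aut(H)\ \text{ for some } d\in D.
\end{equation}

We claim that $Q\leq D$. If not, the proper subgroup $Q\cap D$ of the $p$-group $Q$ is normalized by some $g\in Q\setminus D$. Since $R\leq Q\cap D$, we get $d$ as in~\eqref{ci}. Both $d$ and $g$ extend to automorphisms of $\cay(G,T)$, so Proposition~\ref{rigid} gives a sign $\varepsilon$ with $dg(T_k)=T_{\varepsilon k}$ for all $k$. Thus $dg$, and with it $g$, maps $\cay(H,T_k)$ isomorphically onto $\cay(H,T_{\varepsilon k})$ for all $k$. Hence $g^2\in D$. As $g$ has odd order, $g\in D$, a contradiction.

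So $\varphi R\varphi^{-1}\leq D$, and $d\varphi\in\aut(H)$ for some $d\in D$ by~\eqref{ci}. Composing $f$ with the extension of $d$ and applying Proposition~\ref{rigid}, we conclude that $G$ is a $\DCI$-group.

The last assertion follows from two known results: $C_p^5$ is a $\CI^{(2)}$-group for every odd prime $p$~\cite{FK}, and subgroups of $\DCI$-groups are $\DCI$-groups (see~\cite[Section~2]{Pal}). \qed

\end{document}
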